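\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\renewcommand{\tilde}{\widetilde}
\newcommand{\HWR}{H_{\mathrm{WR}}}

\begin{document}

\title[A product identity and the complete graph]{The Widom-Rowlinson model, a product identity and the extremality of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05C35. Secondary: 05C30, 05D40}
\keywords{graph homomorphisms, Widom-Rowlinson model, extended line graph}

\begin{abstract}
Let $\tilde H$ be the extended line graph of a bipartite graph, for instance the fully looped path on $3$ vertices. E.~Cohen, P.~Csikv\'ari, W.~Perkins and P.~Tetali deduced from a theorem of D.~Galvin and P.~Tetali that every $d$-regular simple graph $G$ on $n$ vertices satisfies
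$$\hom(G,\tilde H)\leq \hom(K_{d+1},\tilde H)^{n/(d+1)},$$
and that the same holds with vertex weights. We prove the weighted theorem from first principles. The proof consists of an identity, obtained by regrouping conditional probabilities, followed by one application of the AM-GM inequality. It uses neither entropy nor H\"older's inequality.
\end{abstract}

\maketitle

\section{Introduction}

A homomorphism from a graph $G$ to a graph $H$ is a map $V_G\to V_H$ that sends edges to edges, and we write $\hom(G,H)$ for the number of such maps. All graphs are finite, and the target may have loops. Let $\HWR$ be the path on $3$ vertices, called red, white and blue in this order, with all three vertices looped. A homomorphism to $\HWR$ is then a coloring of $V_G$ in which no edge joins red to blue. These colorings are the configurations of the \emph{Widom-Rowlinson model} \cite{WR}.

J.~Kahn \cite{Kahn} showed that, after normalizing by the number of vertices, $K_{d,d}$ has the most independent sets among $d$-regular bipartite graphs. D.~Galvin and P.~Tetali \cite{GT} extended his entropy argument to homomorphisms into any vertex-weighted target. Once non-bipartite graphs are admitted the maximizer can change. For $\HWR$ the answer was conjectured by D.~Galvin \cite{Gal} and established by E.~Cohen, W.~Perkins and P.~Tetali using the occupancy method.

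\begin{Th}[\cite{CPT}]\label{WR}
Every $d$-regular simple graph $G$ on $n$ vertices satisfies
$$\hom(G,\HWR)\leq \hom(K_{d+1},\HWR)^{n/(d+1)}.$$
\end{Th}

E.~Cohen, P.~Csikv\'ari, W.~Perkins and P.~Tetali \cite{CCPT} then found a whole family of targets with this property; see also L.~Sernau \cite{Ser}.

\begin{Def}
Let $H$ be a bipartite graph with classes $A$ and $B$, and regard $E_H$ as a subset of $A\times B$. The \emph{extended line graph} $\tilde H$ has vertex set $E_H$, and $(a,b)$ is adjacent to $(a',b')$ when both $(a,b')$ and $(a',b)$ lie in $E_H$. Equivalently, the two edges are equal, share an endpoint, or are opposite in a $4$-cycle of $H$.
\end{Def}

\begin{Th}[\cite{CCPT}]\label{gen}
Let $H$ be a bipartite graph. Every $d$-regular simple graph $G$ on $n$ vertices satisfies
$$\hom(G,\tilde H)\leq \hom(K_{d+1},\tilde H)^{n/(d+1)}.$$
\end{Th}

Theorem~\ref{WR} is the case where $H$ is the path on $4$ vertices. The most general result of \cite{CCPT}, stated below as Theorem~\ref{weighted}, also allows weights on the vertices of $H$.

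The proof in \cite{CCPT} is a reduction: it builds a $(d+1)$-regular bipartite graph from $G$ and quotes the Galvin-Tetali theorem. The shortest proof of that theorem known to us is due to E.~Lubetzky and Y.~Zhao \cite{LZ}. It quotes in turn an inequality of H.~Finner \cite{Fin}, which is proved by induction, with one use of H\"older's inequality for each variable.

We show that this chain of estimates can be replaced by an identity. After normalization, each term of the sum to be bounded is \emph{exactly} the geometric mean of $d+1$ probability distributions, so the sum is at most $1$. Section~\ref{short} proves the identity and Theorem~\ref{WR}, and Section~\ref{extension} proves the weighted theorem. Section~\ref{finner} explains what is borrowed from earlier proofs and what is saved. In Section~\ref{equality} we read off the cases of equality.

\section{Short proof of Theorem~\ref{WR}}\label{short}

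Throughout, $G$ is a $d$-regular simple graph on $V=\{1,\dots,n\}$, and $N[v]$ consists of $v$ and its $d$ neighbors. For $a\in A^V$ and $S\subseteq V$ we write $a_S=(a_u)_{u\in S}$.

\begin{Lemma}\label{identity}
Let $A$ be a finite set, and for each $v\in V$ let $\mu_v$ be a probability distribution on $A^{N[v]}$. There are probability distributions $Q_0,\dots,Q_d$ on $A^V$ such that
\begin{equation}\label{eq:identity}
\prod_{v\in V}\mu_v(a_{N[v]})=Q_0(a)\cdots Q_d(a)\qquad\text{for all } a\in A^V.
\end{equation}
\end{Lemma}

\begin{proof}
For $u\in N[v]$, let $p_{u,v}(a)$ be the $\mu_v$-probability that coordinate $u$ equals $a_u$, given that the coordinates in $N[v]$ smaller than $u$ agree with $a$. (If the condition has probability zero, take $1/|A|$.) By the multiplication rule,
$$\mu_v(a_{N[v]})=\prod_{u\in N[v]}p_{u,v}(a).$$
List each $N[u]$ in any order as $\pi_0(u),\dots,\pi_d(u)$, and set
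$$Q_i(a)=\prod_{u=1}^n p_{u,\pi_i(u)}(a).$$
The $u$th factor depends only on $a_1,\dots,a_u$, and its sum over $a_u$ is $1$. So $Q_i$ is the distribution of a random sequence drawn one term at a time. Since $u\in N[v]$ if and only if $v\in N[u]$, each side of \eqref{eq:identity} is the product of all the $p_{u,v}(a)$.
\end{proof}

Figure~\ref{fig} displays the whole argument for the $4$-cycle.

\begin{figure}[ht]
\centering
\small
$$
\begin{array}{c|cccc}
\mu_1 & [1] & [2|1] &         & [4|1,2]\\
\mu_2 & [1] & [2|1] & [3|1,2] &        \\
\mu_3 &     & [2]   & [3|2]   & [4|2,3]\\
\mu_4 & [1] &       & [3|1]   & [4|1,3]
\end{array}
\quad\longrightarrow\quad
\begin{array}{c|cccc}
Q_0 & [1] & [2|1] & [3|1,2] & [4|1,2]\\
Q_1 & [1] & [2|1] & [3|2]   & [4|2,3]\\
Q_2 & [1] & [2]   & [3|1]   & [4|1,3]
\end{array}
$$
\caption{The entry $[u|S]$ in row $\mu_v$ is the $\mu_v$-probability of $a_u$ given $a_S$. Sliding the entries up their columns leaves $d+1$ full rows, and the product along a full row is a probability distribution on $A^V$.}
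\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{WR}]
For $R\subseteq V$, let $m(R)$ count the vertices $v$ with $N[v]\cap R=\emptyset$. In a configuration with red set $R$ these vertices are freely blue or white, and all other colors are forced. So there are $2^{m(R)}$ such configurations.

Let $Z=\hom(K_{d+1},\HWR)$, and let $\mu_v$ be the distribution of the red set in a uniformly random configuration of the \emph{complete} graph on $N[v]$. It gives probability $2^{d+1}/Z$ to the empty set and $1/Z$ to every other subset. Lemma~\ref{identity}, with subsets viewed as $0$-$1$ vectors, gives $Q_0(R)\cdots Q_d(R)=2^{(d+1)m(R)}/Z^n$. By the AM-GM inequality,
$$2^{m(R)}\leq Z^{n/(d+1)}\cdot\frac{Q_0(R)+\dots+Q_d(R)}{d+1}.$$
Summing over $R$ yields $\hom(G,\HWR)\leq Z^{n/(d+1)}$.
\end{proof}

\section{Extension}\label{extension}

For a general extended line graph, the first coordinates of a homomorphism take the place of the red set. Weights require no further idea.

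\begin{Def}
Let $H$ be a bipartite graph with classes $A,B$ and weights $\nu:V_H\to\mathbb R_+$. The vertex $(a,b)$ of $\tilde H$ receives weight $\nu(a)\nu(b)$, and the \emph{partition function} is
$$Z(G,\tilde H)=\sum\ \prod_{v\in V}\nu(a_v)\nu(b_v),$$
where the sum runs over all homomorphisms $v\mapsto(a_v,b_v)$ from $G$ to $\tilde H$.
\end{Def}

\begin{Th}[{\cite[Theorem 3.3]{CCPT}}]\label{weighted}
Let $H$ be a vertex-weighted bipartite graph. Every $d$-regular simple graph $G$ on $n$ vertices satisfies
$$Z(G,\tilde H)\leq Z(K_{d+1},\tilde H)^{n/(d+1)}.$$
\end{Th}

\begin{proof}
We may assume that $\tilde H$ has a vertex of positive weight, as otherwise both sides vanish. This vertex is looped, so $Z:=Z(K_{d+1},\tilde H)$ is positive.

A map $v\mapsto(a_v,b_v)\in A\times B$ is a homomorphism to $\tilde H$ exactly when each $b_v$ is adjacent in $H$ to all the $a_u$ with $u\in N[v]$. For a tuple $x$ of elements of $A$, let $f(x)$ be the total weight of their common neighbors in $B$. Summing over the $b_v$ gives
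\begin{equation}\label{eq:sum}
Z(G,\tilde H)=\sum_{a\in A^V}w(a),\qquad\text{where}\quad w(a)=\prod_{v\in V}\nu(a_v)f(a_{N[v]}).
\end{equation}
The same formula for the complete graph on $N[v]$ says that
$$\mu_v(x)=\frac1Z\,f(x)^{d+1}\prod_{u\in N[v]}\nu(x_u)$$
is a probability distribution on $A^{N[v]}$. Every vertex lies in $d+1$ of the sets $N[v]$, so Lemma~\ref{identity} gives
$$\frac{w(a)^{d+1}}{Z^n}=\prod_{v\in V}\mu_v(a_{N[v]})=Q_0(a)\cdots Q_d(a).$$
Hence, by the AM-GM inequality,
\begin{equation}\label{eq:amgm}
\frac{Z(G,\tilde H)}{Z^{n/(d+1)}}=\sum_{a}\bigl(Q_0(a)\cdots Q_d(a)\bigr)^{1/(d+1)}
\leq\sum_{a}\frac{Q_0(a)+\dots+Q_d(a)}{d+1}=1,
\end{equation}
as required.
\end{proof}

Taking $\nu\equiv1$ proves Theorem~\ref{gen}. The other applications in \cite{CCPT} follow by choosing $H$ as is done there. The path on $4$ vertices with consecutive weights $\lambda_r,1,\lambda_w,\lambda_b/\lambda_w$ produces $\HWR$ with weights $\lambda_r,\lambda_w,\lambda_b$. A path produces a fully looped path with one vertex fewer, and an even cycle of length at least $6$ produces its own fully looped version. We therefore recover the following.

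\begin{Cor}[\cite{CCPT}]
Among $d$-regular simple graphs, $K_{d+1}$ maximizes the normalized partition function $Z(G,F)^{1/|V_G|}$ when $F$ is $\HWR$ with any positive vertex weights, an unweighted fully looped path, or an unweighted fully looped even cycle of length at least $6$.
\end{Cor}

\begin{Rem}\label{crude}
Even the AM-GM inequality can be avoided. A geometric mean is at most the largest of its terms, and hence at most their sum. Using only this in \eqref{eq:amgm} gives $Z(G,\tilde H)\leq(d+1)Z^{n/(d+1)}$. The standard power trick removes the factor $d+1$: apply the bound to $k$ disjoint copies of $G$, take $k$th roots and let $k\to\infty$.
\end{Rem}

\section{On the theorems of H.~Finner and J.~Shearer}\label{finner}

The two standard proofs of the Galvin-Tetali theorem each complete the reduction of \cite{CCPT}, and our argument owes something to both.

The closest is the proof of E.~Lubetzky and Y.~Zhao \cite{LZ}; see also \cite[Section 3]{Zhao}. Summing out one class of variables, as in \eqref{eq:sum}, is their first step. They then apply Finner's inequality \cite{Fin}, which in the notation of Lemma~\ref{identity} reads
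\begin{equation}\label{eq:finner}
\sum_{a\in A^V}\prod_{v\in V}\mu_v(a_{N[v]})^{1/(d+1)}\leq1.
\end{equation}
Its usual proof removes the $n$ variables one after another, each time applying H\"older's inequality to $d+1$ functions and replacing them by partial norms. We do not assume \eqref{eq:finner}. Lemma~\ref{identity} makes it a direct instance of AM-GM, so that $n$ nested estimates become one pointwise estimate. Remark~\ref{crude} shows the difference: the same crude bound, used inside the induction, would lose a factor $(d+1)^n$, which disjoint copies cannot remove.

The entropy proof \cite{Kahn,GT} is presented in the recent survey of W.~Samotij \cite[Section 3]{Sam}. It combines Shearer's inequality \cite{CGFS} with the subadditivity and monotonicity of conditional entropy, and then bounds the entropy of an auxiliary random homomorphism from a complete bipartite graph. Weights are added afterwards by blowing up the target. Ordering the coordinates, expanding by the chain rule and collecting the terms of each coordinate is the pattern of the Llewellyn-Radhakrishnan proof of Shearer's inequality, also given in \cite{Sam}, and Lemma~\ref{identity} follows that pattern. In their proof every term is then estimated. Here the terms are only rearranged.

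Telescoping products have also been used to prove inequalities of Loomis-Whitney and Finner type, by A.~Carbery, T.~S.~H\"anninen and S.~I.~Valdimarsson \cite{CHV} and by D.~Alonso-Guti\'errez, J.~Bernu\'es, S.~Brazitikos and A.~Carbery \cite{ABBC}. They argue by duality and factor a test function. The step we have not seen elsewhere is \eqref{eq:identity}, which turns the product of the $n$ local distributions itself into a product of $d+1$ global ones.

\section{The case of equality}\label{equality}

Since the proof has only one inequality, it is easy to tell when it is tight. For the Widom-Rowlinson model with $\lambda_r=\lambda_b$ the following result is in \cite{CPT}. Isolated vertices of $H$ do not affect $\tilde H$, so we exclude them.

\begin{Th}
Suppose that $H$ is nonempty, has no isolated vertices and has positive weights. Equality holds in Theorem~\ref{weighted} if and only if $G$ is a disjoint union of copies of $K_{d+1}$ or $H$ is complete bipartite.
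\end{Th}

\begin{proof}
The first condition suffices because partition functions multiply over components. Under the second, every map to $\tilde H$ is a homomorphism, so both sides equal the $n$th power of the total weight of $\tilde H$.

Conversely, suppose that equality holds and some component of $G$ is not complete. Number the vertices so that $1,2,3$ is an induced path, and in Lemma~\ref{identity} take $\pi_0(2)=2$ and $\pi_1(2)=3$. Equality in \eqref{eq:amgm} forces $Q_0=Q_1$.

Let $(X_j,Y_j)_{j=0}^d$ be a random homomorphism from $K_{d+1}$ to $\tilde H$, chosen with probability proportional to its weight. Each $\mu_v$ is a copy of the distribution of $(X_0,\dots,X_d)$, which is symmetric in its coordinates. Under $Q_0$ the pair $(a_1,a_2)$ is distributed as $(X_0,X_1)$. Under $Q_1$ its two entries are independent, because $1\notin N[3]$. Thus $X_0$ and $X_1$ are independent.

Given $Y=(Y_0,\dots,Y_d)$, the $X_j$ are independent, each chosen in proportion to $\nu$ from the common neighbors of $Y_0,\dots,Y_d$. Hence for every $x\in A$,
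$$\operatorname{Var}\bigl(\mathbb P(X_0=x\mid Y)\bigr)=\mathbb P(X_0=X_1=x)-\mathbb P(X_0=x)^2=0.$$
For every $b\in B$ the value $Y=(b,\dots,b)$ has positive probability, and at this value $\mathbb P(X_0=x\mid Y)$ is positive exactly when $(x,b)\in E_H$. As $x$ has at least one neighbor, it is adjacent to all of $B$.
\end{proof}

\end{document}
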